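\documentclass[12pt]{amsart}

\usepackage[margin=1.0in]{geometry}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\rat}{\dashrightarrow}
\renewcommand{\P}{\mathbb P}
\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\mathbb Q}}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\cG}{\mathcal G}
\newcommand{\abs}[1]{\left\lvert #1 \right\rvert}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}

\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Bl}{Bl}
\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sym}{Sym}
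\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\divi}{div}

\begin{document}

\title[Infinite multiplicity along a dense set of fibers]{Infinite asymptotic multiplicity \\ along a dense set of fibers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every projective family \(X \to S\) whose base and fibers have dimension at least two has a birational model carrying a relatively pseudoeffective \(\R\)-divisor with infinite asymptotic multiplicity along a Zariski dense set of fibers. Both bounds on the dimension are sharp. The divisor is nef on the generic fiber, but has no weak Zariski decomposition over any nonempty open subset of \(S\). For the same families, infinite multiplicity can be produced with a Cartier divisor over any prescribed subvariety of \(S\) of codimension at least two.
\end{abstract}

\maketitle

\section{Introduction}

Let \(\pi : X \to S\) be a projective morphism with \(X\) smooth, and let \(D\) be an \(\R\)-divisor which is pseudoeffective on the generic fiber. The asymptotic multiplicity \(\sigma_V(D;X/S)\) measures how singular the effective representatives of small ample perturbations of \(D\) must be along a subvariety \(V \subset X\) \cite{nakayama,elmnp}. When \(V\) runs over the prime divisors, these numbers are the coefficients of the negative part of the divisorial Zariski decomposition. Nakayama proved that \(\sigma_V(D;X/S)\) is finite if \(\pi(V)\) has codimension at most one, and asked whether it can ever be infinite.

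Lesieutre~\cite{pathology} showed that it can, using the versal deformation of a Kodaira fiber of type \(I_2\). Liu and Xie~\cite{liuxie} have since developed the basic theory of the relative decomposition with this example in view. In the example, \(D\) is nef away from a single degenerate fiber, so the difficulty disappears when one point is removed from the base. This leaves two questions: which families can carry an infinite multiplicity, and whether one can always restore finiteness by shrinking \(S\). We show that, up to birational equivalence, every family with base and fibers of dimension at least two carries infinite multiplicities which no shrinking removes.

We work over \(\C\). A \emph{family} is a projective surjective morphism with connected fibers between normal quasi-projective varieties. A \emph{smooth model} of \(X\) is a smooth variety with a projective birational morphism to \(X\).

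\begin{theorem}
\label{main}
For a family \(\pi : X \to S\), the following are equivalent.
\begin{enumerate}
\item \(\dim S \geq 2\) and \(\dim X - \dim S \geq 2\).
\item There are a smooth model \(X'\) of \(X\) and an \(\R\)-divisor \(D\) on \(X'\), pseudoeffective over \(S\), such that the points \(x\) with \(\sigma_x(D;X'/S) = \infty\) are Zariski dense in \(X'\).
\end{enumerate}
When these hold, one can arrange that \(D\) is nef on the generic fiber, and that \(\sigma_x(D;X'/S) = \infty\) for every \(x\) lying over a Zariski dense union of subvarieties of codimension two in \(S\).
\end{theorem}

The basic case is a smooth family of rational surfaces over an open subset of \(\P^2\) (Theorem~\ref{surfacebase}). Recall that a weak Zariski decomposition of \(D\), in the sense of Birkar~\cite{birkar}, writes the pullback of \(D\) to some birational model as the sum of a relatively nef divisor and an effective one.

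\begin{corollary}
\label{nozd}
Let \(D\) be as in Theorem~\ref{main}, and let \(U \subset S\) be any nonempty open set. Then the pullback of \(D\) to some smooth model of \(X'_U\) has infinite asymptotic multiplicity along a prime divisor. Moreover, \(D\) has no weak Zariski decomposition over \(U\).
\end{corollary}

The divisor of Theorem~\ref{main} has irrational coefficients, and we do not know whether density can occur for a Cartier divisor. Over a single subvariety of the base, Cartier divisors suffice, and Nakayama's criterion has an exact converse.

\begin{theorem}
\label{cartier}
Let \(\pi : X \to S\) be a family with \(\dim X - \dim S \geq 2\), and let \(Z \subset S\) be a subvariety. Then \(\codim Z \geq 2\) if and only if there are a smooth model \(X'\) of \(X\), a Cartier divisor \(D\) on \(X'\) which is pseudoeffective over \(S\), and a subvariety \(V \subset X'\) with image \(Z\), such that \(\sigma_V(D;X'/S) = \infty\).
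\end{theorem}

Our main example is a family of blow-ups of \(\P^2\) at ten points. Lesieutre~\cite{bminus} used Coble's Cremona action on such a family to find an \(\R\)-divisor which is nef on the very general fiber but not over infinitely many divisors of the base; see also~\cite{panshen}. By Nakayama's theorem, the multiplicities over the generic points of those divisors are finite, so we must look in codimension two. From~\cite{pathology} we take the idea of making multiplicities grow faster than numerical classes under pseudoautomorphisms. Here the pseudoautomorphisms also move the base, and this spreads the infinite multiplicities over a dense set.

Section~\ref{prelims} collects the properties of \(\sigma_V\) that we need. Section~\ref{examplesect} constructs the example. In Section~\ref{generalsect} we pass to arbitrary families and prove the statements above.

\section{Preliminaries}
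\label{prelims}

Subvarieties are closed and irreducible. Let \(\pi : X \to S\) be a family with \(X\) smooth, and write \(\equiv\) for numerical equivalence over \(S\). An \(\R\)-divisor is \(\pi\)-big or \(\pi\)-pseudoeffective if its restriction to the generic fiber has the corresponding property.

\begin{definition}
Let \(V \subsetneq X\) be a subvariety, and replace \(S\) by an affine open set meeting \(\pi(V)\). For a \(\pi\)-big \(\R\)-divisor \(D\), put
\[
\sigma_V(D;X/S) = \inf \{ \mult_V G : G \geq 0,\ G \equiv D \}.
\]
For a \(\pi\)-pseudoeffective \(D\), put \(\sigma_V(D;X/S) = \lim_{\epsilon \to 0^+} \sigma_V(D + \epsilon A;X/S) \in [0,\infty]\), where \(A\) is \(\pi\)-ample.
\end{definition}

The result depends on neither the affine open set nor \(A\), and the two definitions agree for \(\pi\)-big divisors. We often write \(\sigma_V(D)\). For these facts and the following ones, see \cite[Chapter III]{nakayama}, \cite[\S 2]{pathology} and \cite[\S 3]{liuxie}.

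\begin{proposition}
\label{basic}
Let \(D\) be \(\pi\)-pseudoeffective.
\begin{enumerate}
\item The function \(\sigma_V\) depends only on the numerical class over \(S\). It is homogeneous and subadditive, vanishes on \(\pi\)-nef divisors, and satisfies \(\sigma_V(G) \leq \mult_V G\) for \(G \geq 0\).
\item If \(V' \subset V\), then \(\sigma_{V'}(D) \geq \sigma_V(D)\).
\item If \(S\) is affine and \(L\) is a \(\pi\)-big \(\Q\)-divisor, then \(\sigma_V(L) = \lim \frac1m \mult_V G_m\), where \(m\) is sufficiently divisible and \(G_m \in \abs{mL}\) is general.
\item If \(g : \tilde X \to X\) is a smooth model and \(\Gamma \subset \tilde X\) is a prime divisor with \(g(\Gamma) = V\), then \(\sigma_\Gamma(g^\ast D)\) is finite if and only if \(\sigma_V(D)\) is finite.
\item If \(\codim \pi(V) \leq 1\), then \(\sigma_V(D)\) is finite.
\end{enumerate}
\end{proposition}

Part (4) comes from the inequalities \(\mult_V G \leq \mult_\Gamma g^\ast G \leq a \mult_V G\) for effective \(G\), where \(a\) is the log discrepancy of \(\Gamma\). Part (5) is Nakayama's criterion. The next lemma lets us carry infinite multiplicities from one family to another.

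\begin{lemma}
\label{pullback}
Let \(X \to S\) and \(X' \to S\) be families with smooth total spaces, and let \(f : X' \to X\) be a surjective morphism over \(S\). If \(\sigma_V(D;X/S) = \infty\), then \(\sigma_{V'}(f^\ast D;X'/S) = \infty\) for some subvariety \(V'\) with \(f(V') = V\). If \(f\) is smooth over the generic point of \(V\), then \(V'\) may be taken to be a component of \(f^{-1}(V)\).
\end{lemma}

\begin{proof}
We may assume that \(S\) is affine. Take a smooth model \(\tilde X \to X\) which is the blow-up of \(V\) over the generic point of \(V\), and a smooth model of \(X'\) mapping to \(\tilde X\). If \(f\) is smooth over the generic point of \(V\), choose the latter to agree with \(X' \times_X \tilde X\) there. By Proposition~\ref{basic}(4), both assertions reduce to the following one: if \(V\) is a prime divisor, and \(\Gamma_1,\dots,\Gamma_k\) are the prime divisors of \(X'\) mapping onto \(V\), then some \(\sigma_{\Gamma_j}(f^\ast D)\) is infinite.

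Suppose that they are all less than a number \(a\). Let \(H\) be very ample on \(X'\). Given \(\epsilon > 0\), choose a \(\Q\)-divisor \(L\) such that \(L - f^\ast D\) and \(f^\ast D + \epsilon H - L\) are ample. Proposition~\ref{basic}(3), applied to \(L\), gives an effective \(G \sim_\R f^\ast D + \epsilon H\) with \(\mult_{\Gamma_j} G < a\) for all \(j\). Put \(r = \dim X' - \dim X\), and take general \(H_1,\dots,H_r \in \abs H\). Then
\[
0 \leq f_\ast(G \cdot H_1 \cdots H_r) \sim_\R \delta D + \epsilon f_\ast(H^{r+1}),
\]
where \(\delta > 0\) is the \(H\)-degree of a general fiber of \(f\). A component of \(G\) other than the \(\Gamma_j\) has fiber of dimension less than \(r\) over the generic point of \(V\). Hence the coefficient of \(V\) on the left is \(\sum \delta_j \mult_{\Gamma_j} G\), where \(\delta_j\) is the \(H\)-degree of a general fiber of \(\Gamma_j \to V\). For any ample \(\R\)-divisor \(A\) on \(X\), the divisor \(A - \epsilon f_\ast(H^{r+1})\) is ample when \(\epsilon\) is small, so \(\sigma_V(\delta D + A) \leq a \sum \delta_j\). This contradicts \(\sigma_V(D) = \infty\).
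\end{proof}

\section{Main example}
\label{examplesect}

Fix a del Pezzo surface \(Y\) of degree two, defined over \(\Qb\). We use the iterated blow-ups of Kleiman~\cite{kleiman}. Let \(B_0\) be a point, let \(B_1 = Y\), and let \(B_{k+1}\) be the blow-up of \(B_k \times_{B_{k-1}} B_k\) along the diagonal. A point of \(B_k\) is a sequence \((p_1,\dots,p_k)\), where \(p_j\) lies on the surface obtained from \(Y\) by blowing up \(p_1,\dots,p_{j-1}\). Each \(B_{k+1} \to B_k\) is smooth and projective. We will study
\[
\varpi : \cX = B_4 \longrightarrow B = B_3,
\]
a family of rational surfaces over a rational sixfold.

Let \(h_j \in \Pic B_k\) be the pullback of \(-K_Y\) under the \(j\)-th projection to \(Y\). For \(i<j\), let \(e_{ij} = e_{ji}\) be the prime divisor on which \(p_j\) lies over \(p_i\). The \(e_{ij}\) are the exceptional divisors of \(B_k \to Y^k\), and each is generically the exceptional divisor of the blow-up of a diagonal. So permutations of the factors of \(Y^k\) act on \(B_k\) as \emph{pseudoautomorphisms}, that is, birational maps which are isomorphisms in codimension one. They permute the \(h_j\) and the \(e_{ij}\). On \(\cX\), for \(\{i,j,k\} = \{1,2,3\}\), put
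\begin{gather*}
E_i = e_{i4}, \qquad K = K_{\cX/B} = -h_4 + E_1 + E_2 + E_3, \\
F_i = E_i - K, \qquad \kappa_i = h_j + h_k - e_{jk}.
\end{gather*}
On the generic fiber of \(\varpi\), the class \(F_i\) is that of the strict transform of the smooth anticanonical curve through \(p_j\) and \(p_k\). Thus it is nef there, with \(F_i^2 = 0\) and \(F_i \cdot F_j = 1\).

Since \(\abs{-K_Y}\) defines a finite morphism, \(\Bl_p Y\) is a weak del Pezzo surface of degree one for \emph{every} \(p \in Y\). It is a del Pezzo surface for general \(p\). The Bertini involutions of these surfaces \cite[\S 8.8]{dolgachev} form a biregular involution of the relative anticanonical model of \(B_2 \to Y\). We obtain an involution \(\beta\), over \(Y\), of the open set \(B_2^\circ \subset B_2\) complementary to the \((-2)\)-curves in the fibers. This open set meets every fiber and contains the general one. Applying the involution of \(\Bl_{p_1} Y\) to \(p_2,\dots,p_k\) therefore gives a pseudoautomorphism of \(B_k\), again denoted \(\beta\), which is biregular over a general \(p_1 \in Y\).

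Let \(\cG\) be the group of pseudoautomorphisms of \(\cX\) generated by \(\beta\) and the permutations of \(p_1,p_2,p_3\). Each \(w \in \cG\) is defined over \(\Qb\), covers a pseudoautomorphism of \(B\), and is an isomorphism of families over dense open subsets of \(B\). We write \(w^\ast\) for the strict transform under \(w^{-1}\), on divisors and on their classes.

\begin{lemma}
\label{action}
On \(\Pic \cX\), the map \(\beta^\ast\) fixes \(K\), \(F_2\), \(F_3\), \(h_1\), \(\kappa_2\), \(\kappa_3\) and \(\kappa_1 - h_2 - h_3\), and
\begin{gather*}
\beta^\ast h_2 = 2h_1 - h_2 + 4\kappa_3, \qquad \beta^\ast h_3 = 2h_1 - h_3 + 4\kappa_2, \\
\beta^\ast F_1 = 2F_2 + 2F_3 - F_1 + 6h_1.
\end{gather*}
\end{lemma}

\begin{proof}
First consider \(p : B_2 \to Y\). Write \(e = e_{12}\) and \(K' = K_{B_2/Y} = e - h_2\). The classes \(K'\) and \(h_1\) are invariant. On a general fiber the Bertini involution sends \(e\) to \(-2K' - e\), so
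\[
e + \beta^\ast e = -2K' + p^\ast M
\]
for some \(M \in \Pic Y\). Since \(K'\) comes from the anticanonical model, on which \(\beta\) is biregular, we have \(p_\ast(K'^2 \cdot \beta^\ast e) = p_\ast(K'^2 \cdot e)\). As \(K'^2 = 1\) on the fibers,
\[
M = 2p_\ast(K'^2 \cdot e) + 2 p_\ast(K'^3).
\]
The diagonal of \(Y \times Y\) has normal bundle \(T_Y\), so \(p_\ast(e^3) = p_\ast(h_2 e^2) = -h_1\), while \(p_\ast(h_2^2 e) = p_\ast(h_2^3) = 0\). This gives \(M = 2h_1 + 4h_1 = 6h_1\).

Pulling back along the three maps \(\cX \to B_2\) given by \((p_1,p_j)\), we find for \(j = 2,3,4\) that \(h_j - e_{1j}\) is invariant and that
\[
\beta^\ast h_j = 3h_j - 4e_{1j} + 6h_1.
\]
The divisors \(e_{jk}\) with \(j,k \geq 2\) are preserved by \(\beta\). The stated formulas follow.
\end{proof}

Identify the span of the \(F_i\) in \(N^1(\cX/B)\) with \(\Sym^2 \R^2\), by sending \(F_1,F_2,F_3\) to the squares of \((1,0)\), \((0,1)\), \((-1,-1)\). The square of \(u = (x,y)\) then corresponds to
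\[
D_u = x(x-y)F_1 + y(y-x)F_2 + xy F_3.
\]
A \emph{superbase} is a triple \((u_1,u_2,u_3)\) of vectors which generate \(\Z^2\) and have sum zero. We need two classical facts about binary quadratic forms \cite{conway}. First, any two superbases are related, up to overall sign, by permutations and moves
\begin{equation}
\label{move}
(u_1,u_2,u_3) \longmapsto (u_3 - u_2,\, u_2,\, -u_3).
\end{equation}
Second, every positive definite element of \(\Sym^2 \R^2\) has the form \(\sum c_i u_i^2\), with all \(c_i \geq 0\), for some superbase.

We now introduce the locus along which the multiplicities will be large. If \(p_2\) lies over \(p_1\), the strict transform \(C\) of the first exceptional curve in \(\Bl_{p_2} \Bl_{p_1} Y\) is a \((-2)\)-curve. Let
\[
Z_0 = \{ (p_1,p_2,p_3) : p_2 \text{ lies over } p_1,\ p_3 \in C \}, \qquad V_0 = \varpi^{-1}(Z_0).
\]
These are smooth of codimension two in \(B\) and \(\cX\), respectively. Set
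\[
Q(x,y) = (x+y)(x-y)^3, \qquad f(x,y) = Q(x,y) - (x^2 - y^2).
\]
The next lemma shows that classes which are quadratic in \(u\) give rise to multiplicities which are quartic in \(u\).

\begin{lemma}
\label{quartic}
For each \(w \in \cG\) there is a superbase \((u_1,u_2,u_3)\) such that
\[
w^\ast F_i \equiv D_{u_i} \quad \text{and} \quad \mult_{V_0}(w^\ast E_i) \geq \tfrac12 f(u_i) \qquad (i = 1,2,3).
\]
Every superbase occurs for some \(w\).
\end{lemma}

\begin{proof}
Let \(\gamma \subset V_0\) be a curve obtained by fixing \(p_1\), \(p_2\) and a point \(p_4 \in Y \setminus \{p_1\}\), and letting \(p_3\) run along \(C\). Then \(e_{13} \cdot \gamma = -1\) and \(e_{23} \cdot \gamma = 1\), while the other \(e_{ij}\) and all the \(h_j\) have degree zero on \(\gamma\). For \(N \in \Pic \cX\), write \([N]_w = -w^\ast N \cdot \gamma\). We claim that there is a superbase with \(w^\ast F_i \equiv D_{u_i}\) and
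\begin{equation}
\label{values}
[F_i]_w = f(u_i), \qquad [\kappa_i]_w = Q(u_i), \qquad [h_i]_w = 2Q(u_j,u_j,u_k,u_k).
\end{equation}
In the last expression, \(Q\) denotes the associated symmetric \(4\)-linear form.

Given a superbase, write
\[
Q(su_2 + tu_3) = as^4 + 4bs^3t + 6cs^2t^2 + 4dst^3 + et^4.
\]
The values prescribed by \eqref{values} for the \(\kappa_i\) and \(h_i\) are
\[
\begin{array}{c|ccc}
 & i=1 & i=2 & i=3 \\ \hline
\kappa_i & a+4b+6c+4d+e & a & e \\
h_i & 2c & 2(c+2d+e) & 2(a+2b+c)
\end{array}
\]
For \(w = 1\), take the superbase \((1,0),(0,1),(-1,-1)\). Then \((a,b,c,d,e) = (-1,\frac12,0,0,0)\), so the rows are \((1,-1,0)\) and \((0,0,0)\), and every \(f(u_i)\) is zero. This agrees with the intersection numbers above.

The claim is clearly preserved when \(w\) is multiplied on the left by a permutation. When \(w\) is replaced by \(\beta w\), we have \([N]_{\beta w} = [\beta^\ast N]_w\), and we apply the move \eqref{move}. This changes the signs of \(b\) and \(d\) and leaves \(a,c,e\) unchanged. The table therefore transforms exactly as in Lemma~\ref{action}. For the \(F_i\), use the identities
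\begin{align*}
(u_3-u_2)^2 &= 2u_2^2 + 2u_3^2 - u_1^2, \\
f(u_3-u_2) &= 2f(u_2) + 2f(u_3) - f(u_1) + 12c.
\end{align*}
This proves the claim by induction, and shows that all superbases occur. Since \(w^\ast K = K\) and \(K \cdot \gamma = 0\), we conclude that \(w^\ast E_i \cdot \gamma = -f(u_i)\).

The curves \(\gamma\) cover a dense subset of \(V_0\). The inclusions \(V_0 \subset e_{12} \subset \cX\) show that the normal bundle \(\mathcal N\) of \(V_0\), restricted to \(\gamma \cong \P^1\), is an extension of \(\cO\) by \(\cO(-2)\). Thus \(\Sym^m \mathcal N^\vee\vert_\gamma\) is filtered by line bundles of degree at most \(2m\). An effective divisor \(G\) with multiplicity \(m\) along \(V_0\) gives a section of \(\cO(G) \otimes \Sym^m \mathcal N^\vee\) which is nonzero on a general \(\gamma\). Hence \(G \cdot \gamma + 2m \geq 0\), and we apply this to \(G = w^\ast E_i\).
\end{proof}

It follows that every \(D_u\), for \(u \in \R^2\), is nef on the generic fiber, being a limit of nonnegative combinations of classes \(w^\ast F_i\). Note also that \(w^\ast\) acts on \(\Sym^2\R^2\) through an element of \(\mathrm{PGL}_2(\Z)\), as this is true for the generators. We use the same symbol for its action on \(\P^1(\R)\). The resulting action is transitive on \(\P^1(\Q)\).

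Lemma~\ref{quartic} concerns particular divisors, whereas a lower bound for \(\sigma_V\) must hold for every effective divisor in a class. We bridge this gap in a way that allows a change of base.

\begin{definition}
A morphism \(\iota : S \to B\) from a smooth variety is \emph{general} if \(\codim \iota^{-1}(W) \geq \min\{2, \codim W\}\) for every closed subset \(W \subset B\) defined over \(\Qb\).
\end{definition}

For such a morphism, let \(\pi : \cX_S \to S\) be the pulled back family. Its generic fiber is a base change of the generic fiber over \(\Qb(B)\). We keep the same names for the pullbacks of divisors defined over \(\Qb\).

\begin{lemma}
\label{lowerbound}
Let \(\iota : S \to B\) be general, let \(T \subsetneq S\) be a subvariety, and put \(V = \pi^{-1}(T)\). If \(w \in \cG\) and \(c_1,c_2,c_3 \geq 0\), with at least two of them positive, then
\[
\sigma_V \Bigl( \sum c_i\, w^\ast F_i ; \cX_S/S \Bigr) \geq \sum c_i \mult_V (w^\ast E_i).
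\]
\end{lemma}

\begin{proof}
Let \(\Phi : \cX_S \rat Y \times S\) be the birational map over \(S\) whose first component is induced by \(w\) followed by the fourth projection \(\cX \to Y\). On the generic fiber, \(\Phi\) is the morphism contracting the three curves \(w^\ast E_i\). It has the following property.
\begin{itemize}
\item[\((\ast)\)] If \(R\) is a discrete valuation ring of \(\C(S)\) with a center on \(S\), then \(\Phi\) identifies the local rings of \(\cX_R\) and \(Y_R\) at the generic points of their closed fibers.
\end{itemize}
Indeed, \(\Phi\) is the blow-down \(\cX_S \to Y \times S\), which has this property, followed by a sequence of Bertini involutions centered at \(\C(S)\)-points of \(Y\). Each center extends to an \(R\)-point. Since \(B_2^\circ\) meets every fiber of \(B_2 \to Y\), each involution is an isomorphism at the generic point of the closed fiber of \(Y_R\).

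We may assume that \(S\) is affine. The class \(\sum c_i w^\ast F_i\) is nef with positive square on the generic fiber, so it is \(\pi\)-big. It therefore suffices to prove
\[
\mult_V \Bigl( G - \sum c_i w^\ast E_i \Bigr) \geq 0 \qquad \text{whenever } 0 \leq G \equiv \sum c_i w^\ast F_i.
\]
The pairs \((G,(c_i))\) with nonnegative coefficients which satisfy this equivalence, with \(G\) supported on a fixed divisor, form a rational polyhedral cone. So we may take all coefficients rational.

We have \(G - \sum c_i w^\ast E_i \equiv -cK\), where \(c = \sum c_i\). Since \(\Pic \cX_S = \Pic S \oplus \Pic Y \oplus \bigoplus \Z E_i\), a line bundle which is numerically trivial over \(S\) comes from \(S\). After shrinking \(S\) about the generic point of \(T\), we can thus write
\[
m \Bigl( G - \sum c_i w^\ast E_i \Bigr) = \divi(s),
\]
where \(m>0\) is sufficiently divisible and \(s\) is a rational section of \(\omega_{\cX_S/S}^{-mc}\). Under \(\Phi\), the section \(s\) corresponds to a rational section \(s'\) of \(\omega_{Y \times S/S}^{-mc}\).

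We check that \(s'\) is regular. It has no poles on the generic fiber, because \(\Phi\) contracts the \(w^\ast E_i\). Let \(\Delta \subset S\) be a prime divisor. The points of \(B\) whose fiber is contained in the horizontal prime divisor \(w^\ast E_i \subset \cX\) form a closed set of codimension at least two, defined over \(\Qb\). As \(\iota\) is general, \(s\) has no pole along \(\pi^{-1}(\Delta)\). By \((\ast)\), the section \(s'\) has none along \(Y \times \Delta\).

Finally, let \(R\) be the valuation ring of the order of vanishing along \(T\). Since \(\pi\) is smooth, \(\mult_V \divi(s)\) is the order of \(s\) along the closed fiber of \(\cX_R\). By \((\ast)\), this is the order of \(s'\) along the closed fiber of \(Y_R\), which is nonnegative.
\end{proof}

Call \(w \in \cG\) \emph{admissible} if \(w^{-1}\) is a local isomorphism at the generic points of \(Z_0 \subset B\) and of \(V_0 \subset \cX\). In that case let \(Z_w \subset B\) be the strict transform of \(Z_0\) under \(w^{-1}\). It has codimension two and is defined over \(\Qb\). Let
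\[
I_w = w^\ast \{ [x:y] : \abs y < \abs x \},
\]
an open arc in \(\P^1(\R)\). We can now compute the multiplicities.

\begin{proposition}
\label{infinite}
Let \(w\) be admissible, and let \(u \in \R^2\) represent an irrational point of \(I_w\). If \(\iota : S \to B\) is general and \(T \subset \iota^{-1}(Z_w)\) is a subvariety, then \(\sigma_V(D_u;\cX_S/S) = \infty\) for \(V = \pi^{-1}(T)\).
\end{proposition}

\begin{proof}
After rescaling, \(D_u \equiv w^\ast D_{(1,\theta)}\) with \(\theta\) irrational and \(\abs\theta < 1\). Let \(A = F_1 + F_2\), which corresponds to the identity matrix in \(\Sym^2 \R^2\). For \(\epsilon > 0\), choose a superbase with
\[
D_{(1,\theta)} + \epsilon A \equiv \sum c_i D_{u_i}, \qquad c_i \geq 0.
\]
At least two of the \(c_i\) are positive. Let \(w' \in \cG\) correspond to this superbase as in Lemma~\ref{quartic}. By admissibility, \((w'w)^\ast E_i\) has multiplicity at least \(f(u_i)/2\) along \(\varpi^{-1}(Z_w)\), and so its pullback has at least this multiplicity along \(V\). Lemma~\ref{lowerbound}, applied to \(w'w\), gives
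\begin{equation}
\label{sum}
\sigma_V(D_u + \epsilon w^\ast A) \geq \frac12 \sum c_i \max\{ f(u_i), 0 \}.
\end{equation}

Put \(\ell(x,y) = y - \theta x\). Taking traces in \(\Sym^2\R^2\), and evaluating on \(\ell\), we obtain
\[
\sum c_i \abs{u_i}^2 \geq 1, \qquad \sum c_i\, \ell(u_i)^2 = \epsilon(1+\theta^2) \leq 2\epsilon.
\]
Fix \(N > 0\). Since \(\theta\) is irrational, a nonzero vector \(v \in \Z^2\) with \(\abs{\ell(v)} \leq \eta \abs v\) must be long when \(\eta\) is small. Since also \(Q(1,\theta) > 0\), we can choose \(\eta>0\) so that every such \(v\) satisfies \(f(v) \geq N \abs v^2\). The \(u_i\) with \(\abs{\ell(u_i)} > \eta \abs{u_i}\) contribute at most \(2\epsilon/\eta^2\) to \(\sum c_i \abs{u_i}^2\). So for \(\epsilon < \eta^2/4\), the right side of \eqref{sum} is at least \(N/4\). By subadditivity,
\[
\sigma_V(D_u) + \epsilon\, \sigma_V(w^\ast A) \geq N/4.
\]
The class \(w^\ast A\) is \(\pi\)-big, so \(\sigma_V(w^\ast A)\) is finite. Let \(\epsilon \to 0\) and then \(N \to \infty\).
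\end{proof}

A subvariety of codimension two may well fall into the indeterminacy locus of a pseudoautomorphism, so admissibility is not automatic. We verify it for the powers of one element. Let \(\tau\) exchange \(p_1\) and \(p_2\), and put \(\rho = \tau\beta\).

\begin{lemma}
\label{parabolic}
The element \(\rho^{-n}\) is admissible for every \(n \geq 0\). A proper closed subset of \(B\) contains only finitely many of the subvarieties \(Z_n = Z_{\rho^{-n}}\).
\end{lemma}

\begin{proof}
The map \(\rho\) also acts on \(B_2\) as a pseudoautomorphism. Consider the prime divisors \(\Delta_n = \rho^n(e_{12}) \subset B_2\), and let \(\lambda\) be a fiber of \(e_{12} \to Y\). By the computation in Lemma~\ref{action}, \((\rho^{-1})^\ast\) fixes \(\kappa_3\) and acts by
\[
h_1 \mapsto h_2, \qquad h_2 \mapsto 2h_2 - h_1 + 4\kappa_3.
\]
Since \(\kappa_3 \cdot \lambda = 1\), the numbers \(t_n = (\rho^{-n})^\ast h_1 \cdot \lambda\) satisfy \(t_0 = t_1 = 0\) and \(t_{n+2} = 2t_{n+1} - t_n + 4\). Thus \(t_n = 2n(n-1)\), and
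\[
\Delta_n \cdot \lambda = t_n + t_{n+1} - 1 = 4n^2 - 1.
\]
So the \(\Delta_n\) are distinct for \(n \geq 0\). None is pulled back from \(Y\), and hence each dominates \(Y\) by the first projection.

It follows that \(\beta\) is an isomorphism on the whole tower \(B_4 \to B_3 \to B_2\) over a general point of \(\Delta_n\). The same holds for \(\tau\) over a general point of \(\beta(\Delta_n) = \tau(\Delta_{n+1})\), since this divisor is not \(e_{12}\). As \(Z_0\) dominates \(\Delta_0\), admissibility follows by induction.

The fiber of \(Z_n\) over a general point of \(\Delta_n\) is an irreducible curve \(C_n \subset \Bl_{p_2}\Bl_{p_1} Y\). Write \(h,e_1,e_2\) for the restrictions of \(h_3,e_{13},e_{23}\) to this surface. The isomorphisms induced by \(\rho\) preserve \(h - e_1 - e_2\) and send \(e_1 - e_2\) to \(2h - e_1 - 3e_2\). Therefore
\[
C_n \equiv e_1 - e_2 + 2n(h - e_1 - e_2), \qquad h \cdot C_n = 4n.
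\]
Let \(W \subset B\) be a hypersurface. It contains the preimage of \(\Delta_n\) for only finitely many \(n\). For any other \(n\) with \(Z_n \subset W\), the curve \(C_n\) is a component of the restriction of \(W\) to a fiber of \(B \to B_2\). That restriction has \(h\)-degree independent of \(n\), and \(h\) is nef, so \(n\) is bounded.
\end{proof}

\begin{lemma}
\label{baire}
There is a dense \(G_\delta\) set of irrational points \([u] \in \P^1(\R)\) for which the union of the \(Z_w\), over all admissible \(w\) with \([u] \in I_w\), is Zariski dense in \(B\).
\end{lemma}

\begin{proof}
For a proper closed subset \(W \subset B\), let \(\Omega_W\) be the union of the arcs \(I_w\) with \(w\) admissible and \(Z_w \not\subset W\). We claim that this open set is dense.

Let \(g \in \cG\). There is a dense open subset of \(B\) over which \(g^{-1}\) is an isomorphism of families and whose image avoids \(W\). By Lemma~\ref{parabolic}, \(Z_n\) meets this subset for all large \(n\). For these \(n\), the element \(w = \rho^{-n} g\) is admissible and \(Z_w \not\subset W\). Now \(\rho^\ast\) acts on \(\P^1(\R)\) by \([x:y] \mapsto [y:2y-x]\), a parabolic transformation with fixed point \([1:1]\). Hence the arcs \(I_{\rho^{-n}g}\) accumulate at \(g^\ast[1:1]\). This is an arbitrary rational point, which proves the claim.

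Intersect the countably many \(\Omega_W\) with \(W\) defined over \(\Qb\), and remove the rational points. By Baire's theorem we obtain a dense \(G_\delta\) set. It has the required property, because the closure of any union of the \(Z_w\) is defined over \(\Qb\).
\end{proof}

\begin{theorem}
\label{surfacebase}
Let \(u\) be as in Lemma~\ref{baire}. There are an open subset \(S_0 \subset \P^2\) and a general morphism \(\iota : S_0 \to B\) such that
\[
\Sigma = \bigcup_{[u] \in I_w} \iota^{-1}(Z_w)
\]
is a Zariski dense set of points of \(S_0\). Consequently, on the smooth family of rational surfaces \(\pi : \cX_{S_0} \to S_0\), the divisor \(D_u\) is nef on the generic fiber and has infinite asymptotic multiplicity along the fiber over every point of \(\Sigma\).
\end{theorem}

\begin{proof}
Identify, over \(\Qb\), a dense open subset \(B' \subset B\) with an open subset of \(\P^6\). Let \(\Pi \subset \P^6\) be a plane whose point in the Grassmannian \(\Gr\) is generic over \(\Qb\), and put \(S_0 = \Pi \cap B'\). The plane meets each subvariety defined over \(\Qb\) in the expected dimension. So \(S_0 \to B\) is general, and every \(Z_w\) which meets \(B'\) meets \(S_0\) in a nonempty finite set.

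Let \(J \subset \Gr \times B'\) be the incidence variety. The projection \(J \to B'\) is smooth and surjective with irreducible fibers. Thus the preimages of the nonempty sets \(Z_w \cap B'\), for \([u] \in I_w\), are irreducible and have dense union in \(J\). Each of them dominates \(\Gr\), so their generic points are dense in the generic fiber of \(J \to \Gr\). Base change from \(\Qb(\Gr)\) to \(\C\) shows that \(\Sigma\) is dense in \(S_0\). The last assertion is Proposition~\ref{infinite}.
\end{proof}

\section{Arbitrary families}
\label{generalsect}

Both the base and the generic fiber in Theorem~\ref{surfacebase} are rational surfaces. Every family of large enough dimensions therefore dominates this one.

\begin{proof}[Proof of Theorem~\ref{main}]
If \(\dim S \leq 1\), all multiplicities are finite by Proposition~\ref{basic}(5). Suppose that \(\dim X - \dim S \leq 1\). Over a dense open set \(U \subset S\), the fibers of a given smooth model are points or smooth irreducible curves. A relatively pseudoeffective divisor is then nef over \(U\), and its multiplicities vanish there. So (2) implies (1).

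Assume (1). Choose a smooth dense open set \(U \subset S\) and a smooth morphism \(U \to S_0\). The composite \(U \to B\) is general. The components \(T\) of the preimages of the points of \(\Sigma\) have codimension two, and their union is dense in \(U\). By Proposition~\ref{infinite}, the divisor \(D_u\) on \(\cX_U\) has infinite multiplicity along the preimage \(\cX_T\) of each of them.

The function field of \(\cX_U\) is purely transcendental of degree two over \(\C(S)\), so there is a dominant rational map \(X \rat \cX_U\) over \(S\). Choose a smooth model \(X'\) of \(X\) on which it gives a morphism \(f : X'_U \to \cX_U\). Let \(D\) be any extension of \(f^\ast D_u\) to \(X'\). It is nef on the generic fiber.

By generic smoothness, we may shrink \(U\) so that \(X'_U \to U\) is smooth, and so that \(f\) is smooth over an open set which meets every fiber of \(\cX_U \to U\). Each \(f^{-1}(\cX_T) = X'_T\) is then irreducible, and Lemma~\ref{pullback} gives \(\sigma_{X'_T}(D) = \infty\). By Proposition~\ref{basic}(2), \(\sigma_x(D) = \infty\) for all \(x \in X'_T\). This proves (2) and the final assertion, with the subvarieties \(T\) taken in \(U\).
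\end{proof}

\begin{proof}[Proof of Corollary~\ref{nozd}]
Choose \(x \in X'_U\) with \(\sigma_x(D) = \infty\). Let \(g\) be any smooth model of \(X'_U\) on which some prime divisor \(\Gamma\) maps to \(x\). Then \(\sigma_\Gamma(g^\ast D) = \infty\) by Proposition~\ref{basic}(4). A weak Zariski decomposition would pull back to such a model, giving \(g^\ast D \equiv P + N\) with \(P\) nef over \(U\) and \(N \geq 0\). This would imply \(\sigma_\Gamma(g^\ast D) \leq \mult_\Gamma N < \infty\).
\end{proof}

For Theorem~\ref{cartier} we use a different family of rational surfaces, built from two known results. Nagata~\cite{nagata} proved that a plane curve of degree \(d\), with multiplicities \(m_i\) at sixteen very general points, satisfies \(\sum m_i < 4d\). Ein and Lazarsfeld~\cite{el} proved that if \(L\) is an ample line bundle on a smooth projective surface, then for all but countably many points \(q\), the divisor \(L - E_q\) is nef on the blow-up at \(q\). Here \(E_q\) is the exceptional curve.

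\begin{lemma}
\label{threefold}
There are a smooth projective morphism \(W \to \P^1\), birational over \(\P^1\) to \(\P^2 \times \P^1\), and a Cartier divisor \(M\) on \(W\) which is nef on every fiber \(F\), such that \(M + tF\) is not pseudoeffective for any \(t \in \R\).
\end{lemma}

\begin{proof}
Let \(Y'\) be the blow-up of \(\P^2\) at fifteen very general points, and let \(L\) be four times the class of a line minus the sum of the exceptional curves. For very general \(q \in Y'\), the divisor \(M_q = L - E_q\) on \(\Bl_q Y'\) has square zero. By Nagata's theorem it is positive on every curve. In particular \(L\) is positive on every curve of \(Y'\), and it is ample since \(L^2 = 1\). So \(M_q\) is nef for all \(q\) outside a countable set.

Let \(T \subset Y'\) be the strict transform of a very general line. Let \(W\) be the blow-up of \(Y' \times T\) along the graph of the inclusion, with exceptional divisor \(E\), and put \(M = L - E\). Then \(M\) is nef on every fiber of \(W \to T\). The graph has normal bundle \(T_{Y'}\vert_T\), and \(M^2 \cdot F = 0\), so
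\[
(M + tF)^3 = M^3 = -3L \cdot T - K_{Y'} \cdot T = -9.
\]
Thus \(M + tF\) is negative on some irreducible curve \(\Gamma\), which must dominate \(T\).

Suppose that \(M + tF\) is pseudoeffective. Let \(A\) be ample, and choose effective divisors \(G_k\) numerically equivalent on \(W\) to \(M + tF + \frac1k A\). A big class has positive asymptotic multiplicity along any curve on which it is negative \cite[Proposition 2.8]{elmnp}. Hence there is \(c>0\) with \(\mult_\Gamma G_k \geq c\) for all large \(k\). Restrict the \(G_k\) to a very general fiber \(W_q\), and choose \(z \in \Gamma \cap W_q\). In the limit we find that \(M_q - cE_z\) is pseudoeffective on \(\Bl_z W_q\).

Let \(P + N\) be the Zariski decomposition of this class. The nef class \(M_q\) is orthogonal to \(P+N\), and so to \(N\). The only curve orthogonal to \(M_q\) is \(E_z\), so \(N = aE_z\) with \(a \geq 0\). But then \(P^2 = -(a+c)^2 < 0\), which is impossible for a nef class.
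\end{proof}

\begin{proof}[Proof of Theorem~\ref{cartier}]
One direction is Proposition~\ref{basic}(5). For the other, choose a subvariety \(Z' \supset Z\) of codimension exactly two, and a system of parameters \(t_0,t_1\) of \(\cO_{S,Z'}\). Parameters are analytically independent, so the closure of the graph of \([t_0:t_1] : S \rat \P^1\) contains \(Z' \times \P^1\). Let \(\tilde S\) be a projective resolution of this closure. It contains a prime divisor \(\Delta\) which maps generically finitely onto \(Z' \times \P^1\).

Put \(\tilde X = W \times_{\P^1} \tilde S\), a smooth variety. Let \(\tilde D\) be the pullback of \(M\), and let \(\Gamma \subset \tilde X\) be the preimage of \(\Delta\). We claim that \(\sigma_\Gamma(\tilde D;\tilde X/S) = \infty\).

If not, then over an affine open set meeting \(Z'\) there are effective divisors \(G_k \equiv \tilde D + \frac1k A\), with \(A\) ample, for which the numbers \(a_k = \mult_\Gamma G_k\) are bounded. Passing to a subsequence, assume that \(a_k \to a\). Let \(C\) be the normalization of a component of a very general fiber of \(\Delta \to Z'\). It is a complete curve which maps to a point of \(S\) and onto \(\P^1\). The image of \(W_C = W \times_{\P^1} C\) is not contained in the support of any of the effective divisors \(G_k - a_k\Gamma\). Hence \(\tilde D - a\Gamma\) pulls back to a pseudoeffective class on \(W_C\). The pullback of \(\Gamma\) is numerically a multiple of a fiber of \(W_C \to C\). Pushing forward along the finite map \(W_C \to W\), we find that \(M + tF\) is pseudoeffective for some \(t\). This contradicts Lemma~\ref{threefold} and proves the claim.

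Choose a subvariety \(\tilde V \subset \Gamma\) with image \(Z\). Then \(\sigma_{\tilde V}(\tilde D) = \infty\) by Proposition~\ref{basic}(2). The function field of \(\tilde X\) is purely transcendental of degree two over \(\C(S)\), so some smooth model \(X'\) of \(X\) has a surjective morphism \(f : X' \to \tilde X\) over \(S\). The Cartier divisor \(D = f^\ast \tilde D\) is nef on the generic fiber, and Lemma~\ref{pullback} provides the required \(V\).
\end{proof}

\begin{remark}
The hypothesis on the fibers in Theorem~\ref{cartier} cannot be dropped. On a smooth model of \(\P^1 \times S\), a relatively pseudoeffective divisor is \(\R\)-linearly equivalent to an effective one on the generic fiber, and hence over each affine open subset of \(S\). All of its multiplicities are therefore finite. Together with the example of~\cite{pathology}, this shows that for families of curves the existence of an infinite multiplicity does depend on the family.
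\end{remark}

\begin{thebibliography}{99}

\bibitem{birkar}
C.~Birkar, \emph{On existence of log minimal models and weak Zariski decompositions}, Math. Ann. \textbf{354} (2012), 787--799.

\bibitem{conway}
J.~H. Conway, \emph{The sensual (quadratic) form}, Carus Mathematical Monographs 26, Mathematical Association of America, 1997.

\bibitem{dolgachev}
I.~Dolgachev, \emph{Classical algebraic geometry: a modern view}, Cambridge University Press, 2012.

\bibitem{el}
L.~Ein and R.~Lazarsfeld, \emph{Seshadri constants on smooth surfaces}, Ast\'erisque \textbf{218} (1993), 177--186.

\bibitem{elmnp}
L.~Ein, R.~Lazarsfeld, M.~Musta\c{t}\u{a}, M.~Nakamaye, and M.~Popa, \emph{Asymptotic invariants of base loci}, Ann. Inst. Fourier \textbf{56} (2006), 1701--1734.

\bibitem{kleiman}
S.~Kleiman, \emph{Multiple-point formulas I: Iteration}, Acta Math. \textbf{147} (1981), 13--49.

\bibitem{bminus}
J.~Lesieutre, \emph{The diminished base locus is not always closed}, Compos. Math. \textbf{150} (2014), 1729--1741.

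\bibitem{pathology}
J.~Lesieutre, \emph{A pathology of asymptotic multiplicity in the relative setting}, Math. Res. Lett. \textbf{23} (2016); arXiv:1502.03019.

\bibitem{liuxie}
J.~Liu and L.~Xie, \emph{Relative Nakayama--Zariski decomposition and minimal models of generalized pairs}, arXiv:2207.09576.

\bibitem{nagata}
M.~Nagata, \emph{On the 14-th problem of Hilbert}, Amer. J. Math. \textbf{81} (1959), 766--772.

\bibitem{nakayama}
N.~Nakayama, \emph{Zariski-decomposition and abundance}, MSJ Memoirs 14, Mathematical Society of Japan, 2004.

\bibitem{panshen}
L.~Pan and J.~Shen, \emph{An example on volumes jumping over Zariski dense set}, arXiv:1309.7535.

\end{thebibliography}

\end{document}
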